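\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\pco}{p_{\mathrm c}^{\mathrm o}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Catalan percolation and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Catalan percolation starts from the nearest-neighbour edges of $\bbZ$ and
occupies a longer edge $\{i,j\}$ when two occupied edges $\{i,k\}$ and $\{k,j\}$
lie beneath it, provided that $\{i,j\}$ is open, which has probability $p$.
Archer, Hartarsky, Kolesnik, Olesker-Taylor, Schapira and Valesin showed that
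its threshold exceeds $1/4$ and is smaller than the threshold of oriented site
percolation on $\bbZ^2$.

We give a short, self-contained proof of their theorem, including its
statements on exponential decay, with better constants. For $p>2/3$, one
geometric sum shows that each end of a long edge is joined to more than half
of the vertices beneath it, except with exponentially small probability. The
two ends then have a common neighbour. For $p<1-1/\sqrt2$, a union bound over
the leftmost common neighbour shows that long edges are exponentially unlikely
to be occupied.
\end{abstract}

\section{Introduction}

\subsection{Catalan percolation}

Gravner and Kolesnik \cite{GK} introduced Catalan percolation as a special case
of transitive closure in a polluted environment. The model asks whether a long
product can be bracketed when only a random set of brackets may be used.
Equivalently, it asks whether a random set of diagonals of a convex polygon
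contains a triangulation.

The definition is as follows. Let $p\in(0,1]$, and write $q=1-p$ throughout.
Under $\bfP_p$, the edges $\{i,j\}\subset\bbZ$ with $j\ge i+2$ are
independently \emph{open} with probability $p$ and \emph{closed} with
probability $q$. Every edge $\{i,i+1\}$ is \emph{occupied}. We say that $k$
\emph{splits} $\{i,j\}$ if $i<k<j$ and both $\{i,k\}$ and $\{k,j\}$ are
occupied. Recursively, an edge of length at least two is occupied if and only
if it is open and some vertex splits it. Thus the occupation of $\{i,j\}$ is an
increasing event, determined by the edges contained in $[i,j]$. For $n\ge2$, put
\begin{align}
\varphi_n(p)&=\bfP_p(\{0,n\}\text{ is occupied}\mid\{0,n\}\text{ is open})
=\bfP_p(\text{some vertex splits }\{0,n\}),\label{eq:phi}\\
\pc&=\inf\Big\{p:\liminf_{n\to\infty}\varphi_n(p)>0\Big\}.\notag
\end{align}

Let $\pco$ be the critical probability of oriented site percolation on
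$\bbZ^2$, whose definition is recalled in Appendix~\ref{app}. A count of binary
trees and a coupling give $1/4\le\pc\le\pco$ \cite{GK}. Archer, Hartarsky,
Kolesnik, Olesker-Taylor, Schapira and Valesin \cite{AHKOSV} proved that
neither bound is attained.

\begin{theorem}[\cite{AHKOSV}]\label{th:strict}
We have $1/4<\pc<\pco$.
\end{theorem}

The full form of their result involves two further thresholds, which mark the
onset of exponential decay:
\begin{align*}
\pc^-&=\sup\Big\{p:\limsup_{n\to\infty}\tfrac1n\log\varphi_n(p)<0\Big\},\\
\pc^+&=\inf\Big\{p:\limsup_{n\to\infty}\tfrac1n\log(1-\varphi_n(p))<0\Big\}.
\end{align*}
Since $\varphi_n$ is non-decreasing in $p$, we have $\pc^-\le\pc\le\pc^+$. In
this notation, \cite[Theorem~2]{AHKOSV} states that
\begin{equation}\label{eq:full}
\pc^->0.254,\qquad \pc^+\le\pco,\qquad \pc<\pco.
\end{equation}

\subsection{Strict inequalities and ear clipping}

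In \cite{AHKOSV}, each inequality in \eqref{eq:full} has its own proof. The
first comes from locating the singularity of a generating function. The second
uses estimates for supercritical oriented percolation due to Durrett and
Griffeath \cite{DG} and to Durrett and Schonmann \cite{DS}. The third is by far
the hardest. It is deduced from a theorem on oriented percolation enhanced
along random rows, which rests on the box-crossing property of Duminil-Copin,
Tassion and Teixeira \cite{DTT} and on a multi-scale result of Hil\'ario, S\'a,
Sanchis and Teixeira \cite{HSST}. That enhancement theorem is of independent
interest, and Leproult and Vares \cite{LV} have since adapted its proof to
another model. We neither use it nor reprove it.

The work closest to ours is that of Kolesnik, Zakharov and Zhukovskii
\cite{KZZ}, who found a much simpler proof of the third inequality. They clip
ears of the polygon greedily, and observe that the list of pending vertices has
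a length which evolves as a random walk, with negative drift when $p>1/2$. This
leads to $\pc\le1/2$, and a refined algorithm gives $\pc<1/2$. The delicate
part of their proof is to finish the triangulation. For this they reserve a
buffer of logarithmic size, search for a root adjacent to the whole buffer,
restart from that root, and use gambler's ruin estimates to show that the
algorithm lands inside the buffer. Their argument gives no exponential bound,
so it does not cover the second inequality in \eqref{eq:full}.

\subsection{Main results}

We prove the following, which contains all of \eqref{eq:full}, and hence
Theorem~\ref{th:strict}.

\begin{theorem}\label{th:main}
The thresholds of Catalan percolation satisfy
\begin{align}
\pc^-&\ge 1-1/\sqrt2>0.29,\label{eq:LB}\\
\pc^+&\le 2/3<\pco.\label{eq:UB}
\end{align}
\end{theorem}

Section~\ref{sec:lower} proves \eqref{eq:LB}. As in \cite{AHKOSV}, we start
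from a quadratic recursion. Restricting it to the leftmost splitting vertex
improves the constant, and an induction replaces the singularity analysis.

Section~\ref{sec:upper} proves \eqref{eq:UB}, and so obtains the last two
inequalities of \eqref{eq:full} together. The local move in
Lemma~\ref{lem:step} is the greedy ear clipping of \cite{KZZ}, applied to a
shortest path. What is new is that no triangulation has to be finished: we only
count the occupied edges at one endpoint, and the pigeonhole principle does the
rest. This removes the buffer, the root, the restart and the gambler's ruin
estimates, and it gives exponential decay without the results of \cite{DG,DS}.

Oriented percolation enters only through the known fact that $\pco>2/3$.
Indeed, Couronn\'e \cite{Cou} has shown that $\pco\ge0.6967$. So that nothing
needs to be quoted, Appendix~\ref{app} gives the short classical proof of the
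weaker bound that we use.

\section{Outline of the proof that $\pc^+<\pco$}

\noindent\textbf{Step 1} (Shortening a path).
Take a shortest increasing path of occupied edges from $0$ to $k$, and append
$k+1$. The edges from the earlier vertices to $k+1$ are independent of this
path, and they shorten it by a truncated geometric amount.

\smallskip
\noindent\textbf{Step 2} (A majority of neighbours).
For $p>2/3$, an exponential moment computed from Step~1 shows that $0$ is very
likely to be joined by occupied edges to more than half of $1,\dots,n-1$.

\smallskip
\noindent\textbf{Step 3} (Pigeonhole).
By reflection, the same is true of $n$. Two majorities intersect, however they
are correlated, and any vertex in both splits $\{0,n\}$. The same count is
familiar from Schnirelmann's lemma on sums of dense sets of integers
\cite[Chapter~7]{Nat}.

\section{Strict lower bound, $\pc^->0.29$}\label{sec:lower}

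Let $\theta_n=\bfP_p(\{0,n\}\text{ is occupied})$, so that $\theta_1=1$ and
$\theta_n=p\varphi_n(p)$ for $n\ge2$.

\subsection{The leftmost split}

The next lemma uses the usual rotation $(ab)c\mapsto a(bc)$ of a bracketing.

\begin{lemma}\label{lem:rec}
For $n\ge2$,
\[
\theta_n\le p\,\theta_{n-1}+pq\sum_{k=2}^{n-1}\theta_k\theta_{n-k}.
\]
\end{lemma}

\begin{proof}
The event that $k$ splits $\{0,n\}$ is determined by the edges contained in
$[0,k]$ or in $[k,n]$, and has probability $\theta_k\theta_{n-k}$. Condition on
these edges, and suppose that the event occurs with $k\ge2$. Let $j$ be the
least vertex that splits $\{0,k\}$. Then $k$ splits $\{j,n\}$. We have not
conditioned on $\{j,n\}$, so with probability $p$ it is open, hence occupied,
and then $j<k$ also splits $\{0,n\}$.

Therefore $k$ is the least vertex splitting $\{0,n\}$ with probability at most
$q\theta_k\theta_{n-k}$ if $k\ge2$, and with probability $\theta_{n-1}$ if
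$k=1$. Sum over $k$, use \eqref{eq:phi}, and multiply by $p$.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of \eqref{eq:LB}]
Let $p<1-1/\sqrt2$, so that $1+2p^2+4pq=3-2q^2<2$. Choose $x>1$ with
\[
x+2p^2x+4pq\le2,
\]
and set $S_m=\sum_{n=1}^m\theta_nx^n$. Then $S_1=x\le2$, and
Lemma~\ref{lem:rec} gives
\[
S_{m+1}\le x+pxS_m+pq(S_m-x)S_m=x+p^2xS_m+pqS_m^2.
\]
By induction, $S_m\le2$ for all $m$. In particular,
$p\varphi_n(p)=\theta_n\le2x^{-n}$, so $p\le\pc^-$.
\end{proof}

\section{Strict upper bound, $\pc^+<\pco$}\label{sec:upper}

For $k\ge1$, let $H_k$ be the least $h\ge0$ for which there is a path
\begin{equation}\label{eq:path}
0=v_0<v_1<\dots<v_{h+1}=k
\end{equation}
with all edges $\{v_i,v_{i+1}\}$ occupied. Such a path exists, because
nearest-neighbour edges are occupied. Note that $H_k=0$ exactly when $\{0,k\}$
is occupied. Let $N_k$ be the number of $j\in\{1,\dots,k\}$ for which $\{0,j\}$
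is not occupied. Both $H_k$ and $N_k$ are measurable with respect to the
$\sigma$-algebra $\cF_k$ generated by the edges contained in $[0,k]$.

\subsection{Shortening a path}

\begin{lemma}\label{lem:step}
Condition on $\cF_k$ and write $h=H_k$. Then $H_{k+1}\le h+1-G$, for a random
variable $G$ which equals $g\in\{0,\dots,h\}$ with probability $p^gq$, and
equals $h+1$ with probability $p^{h+1}$.
\end{lemma}

\begin{proof}
Fix a path as in \eqref{eq:path}, say the lexicographically first. The $h+1$
edges
\[
\{v_h,k+1\},\ \{v_{h-1},k+1\},\ \dots,\ \{v_0,k+1\}
\]
have length at least two and are not contained in $[0,k]$, so they are
independently open with probability $p$. Let $G$ be the length of the initial
run of open edges in this list. It has the stated law.

The edge $\{v_{h+1},k+1\}=\{k,k+1\}$ is occupied, and whenever
$\{v_{i+1},k+1\}$ is occupied, $v_{i+1}$ splits $\{v_i,k+1\}$. Hence the first
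$G$ edges in the list are occupied, and $v_0,\dots,v_{h+1-G},k+1$ is a path of
occupied edges.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of \eqref{eq:UB}]
Let $2/3<p<1$, and set
\[
s=\frac{3p}2>1,\qquad u=\frac1{3q}>1,\qquad W_k=s^{H_k}u^{N_k}.
\]
We always have $N_{k+1}\le N_k+1$. If $G=h+1$ in Lemma~\ref{lem:step}, then
$H_{k+1}=0$, and so $N_{k+1}=N_k$. Therefore
\[
\bfE_p\Big[\frac{W_{k+1}}{W_k}\,\Big|\,\cF_k\Big]
\le\sum_{g=0}^{h}p^gq\,s^{1-g}u+p^{h+1}s^{-h}
=s\bigg[\frac13\sum_{g=0}^h\Big(\frac23\Big)^g+\Big(\frac23\Big)^{h+1}\bigg]
=s.
\]
As $W_1=1$, it follows that $\bfE_p[u^{N_k}]\le\bfE_p[W_k]\le s^k$. By Markov's
inequality,
\begin{equation}\label{eq:majority}
\bfP_p(N_k\ge k/2)\le\lambda^{k/2},\qquad\text{where }
\lambda=\frac{s^2}u=\frac{27}4p^2(1-p).
\end{equation}
Here $\lambda<1$, because $p^2(1-p)$ attains its maximum $4/27$ on $[0,1]$ only
at $p=2/3$.

Now let $n\ge2$, and suppose that no vertex splits $\{0,n\}$. Then, for each
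$j\in\{1,\dots,n-1\}$, at least one of $\{0,j\}$ and $\{j,n\}$ is unoccupied.
So at least half of the edges $\{0,j\}$ are unoccupied, or at least half of the
edges $\{j,n\}$ are. These two events have the same probability, by the
reflection $i\mapsto n-i$. Hence \eqref{eq:phi} and \eqref{eq:majority} give
\[
1-\varphi_n(p)\le2\lambda^{(n-1)/2}.
\]
Thus $\pc^+\le2/3$. Since $\pco>2/3$ (see Lemma~\ref{lem:op}), the proof is
complete.
\end{proof}

\begin{remark}
Although Theorem~\ref{th:main} does not require it, Lemma~\ref{lem:step} also
gives the bound $\pc\le1/2$ of \cite{KZZ} directly. For $1/2<p<1$, we claim
that $\bfP_p(H_k\ge m)\le(q/p)^m$ for all $k\ge1$ and $m\ge0$. This is clear if
$k=1$ or $m=0$. For $m\ge1$, induction on $k$ gives
\[
\bfP_p(H_{k+1}\ge m)\le\sum_{g\ge0}p^gq\,\bfP_p(H_k\ge m-1+g)
\le(q/p)^{m-1}\sum_{g\ge0}q^{g+1}=(q/p)^m.
\]
Taking $m=1$, we get $\theta_k\ge1-q/p>0$ for every $k$.
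\end{remark}

\appendix

\section{A classical bound for oriented percolation}\label{app}

Let the sites $(x,t)\in\bbZ^2$ with $x+t$ even be independently open with
probability $p>0$, and write $\bbE_p$ for the corresponding expectation. An
\emph{open path} has steps $(\pm1,1)$, and all of its sites after the first are
open. The threshold $\pco$ is the infimum of those $p$ for which, with positive
probability, an infinite open path starts at the origin.

The bound $\pco\ge2/3$ goes back to Bishir \cite{Bis}. To make it strict, we
follow the right edge for two steps instead of one. This method is standard;
see Gray, Wierman and Smythe \cite{GWS} and Durrett \cite{Dur}.

\begin{lemma}\label{lem:op}
We have $\pco>2/3$.
\end{lemma}

\begin{proof}
For a site $(x,t)$ and $m\in\{1,2\}$, let $r_m(x,t)$ be the largest $y$ such
that an open path leads from some $(x',t)$ with $x'\le x$ to $(y,t+m)$. It is
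almost surely finite. The increment $r_m(x,t)-x$ depends only on rows
$t+1,\dots,t+m$, and has the law of $r_m:=r_m(0,0)$.

First take $p=2/3$. Since $r_1$ is the position of the first open site among
$1,-1,-3,\dots$ in row~$1$, its mean is $1-2q/p=0$. Hence $r'=r_1(r_1,1)$ also
has mean $0$. Clearly $r_2\le r'$. Moreover, $r_2<r'=-2$ if $(1,1)$ and
$(-2,2)$ are open while $(-1,1)$, $(-3,1)$, $(0,2)$ and $(2,2)$ are closed.
Therefore $\bbE_{2/3}[r_2]<0$.

As $r_2\le2$, monotone convergence gives an $M$ with
$\bbE_{2/3}[\max(r_2,-M)]<0$. This truncated variable depends on finitely many
sites, so its mean is continuous in $p$. We can thus fix $p>2/3$ with
$\bbE_p[r_2]<0$.

Set $X_0=0$ and $X_{t+1}=r_2(X_t,2t)$. This is a random walk with steps
distributed as $r_2$, so $X_t\to-\infty$ almost surely. By induction, an open
path from the origin can meet row $2t$ only at a position $x\le X_t$. Hence,
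almost surely, every infinite open path from the origin has negative position
in all sufficiently high even rows. By symmetry, it also has positive position
in all sufficiently high even rows. So almost surely there is no such path,
and $\pco\ge p>2/3$.
\end{proof}

\end{document}
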